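\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\def\qed{\hfill $\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcounter{num}
\newcommand{\rem}{\medskip\noindent\refstepcounter{num}{\em Remark~\thenum.}\ }
\begin{document}
\noindent Claude. Autonomous unpublished manuscript
\vspace*{3mm}
\begin{center}
{\large\bf On spin chains that admit a quantum Lax pair}
\end{center}

\begin{abstract}
We determine when a Hermitian nearest neighbour Hamiltonian with a
nondegenerate interaction commutes with transfer matrices of vertex models.
The auxiliary space is an arbitrary finite--dimensional space, and no spectral
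parameter, regularity or Yang--Baxter equation is assumed. Bi--invertible Lax
operators that conserve no strictly local observable exist if and only if an
explicit identity holds on three sites. In that case one of them is given by a
closed formula in terms of the Hamiltonian. For such chains with $sl_2$ or
$U_q(sl_2)$ symmetry, $q>0$, and any spin, the existence of these Lax operators
is shown to be equivalent to the existence of a regular invariant R--matrix.
We also prove that every bi--invertible vertex model commuting with the
Heisenberg chain of spin $s\geq1$ reduces to global rotations.
\end{abstract}

\section{Preliminaries}

Let $V=\C^d$, $d\geq2$, and $\A=\End V$. A Hermitian element
$h\in\A\otimes\A$ defines the Hamiltonians $H_N=\sum_{j=1}^N h_{j,j+1}$ of
periodic chains. Here and below lower numerical indices label the sites.

An {\em L--operator} is an element $L\in\End W\otimes\A$, where $W$ is a
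finite--dimensional auxiliary space. Its transfer matrices are the matrix
product operators
\begin{equation}\label{T}
 T_N(L)=\tr_W\,(L_1L_2\cdots L_N)\,.
\end{equation}
We say that $L$ is {\em bi--invertible} if both $L$ and its partial transpose
are invertible. A {\em Lax operator} of $h$ is a bi--invertible L--operator
such that
\begin{equation}\label{HT}
 [H_N,T_N(L)]=0\qquad\text{for all sufficiently large } N\,.
\end{equation}
The name is justified in subsection~2.1, where (\ref{HT}) is turned into a Lax
equation. A {\em local observable} is a Hermitian operator that acts on a fixed
finite set of sites; it is not summed over translations. A set of L--operators
is {\em complete} if the only local observables that commute with all its
transfer matrices, for all large $N$, are scalars. Finally, $h$ is
{\em Lax integrable} if it has a complete set of Lax operators.

\rem The two requirements exclude the solutions of (\ref{HT}) that have nothing
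to do with integrability. The permutation ${\mathbb P}$ on $V\otimes V$ gives
the shift, which commutes with every $H_N$, but ${\mathbb P}$ is not
bi--invertible. Group and quantum group symmetries of $h$ give transfer
matrices that commute with each term $h_{j,j+1}$, so they do not form a
complete set. On the other hand, a set of irreducible L--operators is complete
whenever the local spins can be expressed through the entries of the monodromy
matrices $L_1\cdots L_k$, as in the quantum inverse problem~\cite{MT}. A set
may consist of a single operator, or of the generic members of a family
$L(\lambda)$.
\medskip

Put $m=d^2-1$ and fix a basis $x_1,\dots,x_m$ of traceless Hermitian matrices.
Then
\begin{equation}\label{hxy}
 h=h^0+\varphi\otimes1+1\otimes\psi\,,\qquad
 h^0=\sum_{a=1}^m x_a\otimes y_a\,,
\end{equation}
with uniquely determined traceless Hermitian $y_a$. We call $h$
{\em nondegenerate} if the $y_a$ are linearly independent. This holds outside a
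hypersurface in the space of interactions.

\rem\label{iso} Let $V=V_s$ be the spin $s$ representation of $sl_2$, so that
$\A=V_0\oplus\dots\oplus V_{2s}$. Choose the $x_a$ adapted to this
decomposition, with $\tr(x_ax_b)=\delta_{ab}$. The $sl_2$--invariant
(isotropic) interactions are
\begin{equation}\label{mult}
 h=c_0+\sum_{\ell=1}^{2s}c_\ell\, g_\ell\,,\qquad
 g_\ell=\sum_{x_a\in V_\ell}x_a\otimes x_a\,,
\end{equation}
and $h$ is nondegenerate if and only if $c_1\cdots c_{2s}\neq0$. For instance,
$c_\ell=1$ for $h={\mathbb P}$. Let $P^j$ be the projector onto spin $j$ in
$V_s\otimes V_s$. For $s=1$ the AKLT interaction \cite{AKLT}
$P^2=\frac12(1+{\mathbb P})-P^0$ has $c_1=\frac56$ and $c_2=\frac16$.
\medskip

The usual source of Lax operators is a {\em regular R--matrix} with Hamiltonian
$h$, that is, an analytic solution $R(\lambda)=1+\lambda h+O(\lambda^2)$ of the
Yang--Baxter equation
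\begin{equation}\label{YB}
 R_{12}(\lambda)R_{23}(\lambda+\mu)R_{12}(\mu)=
 R_{23}(\mu)R_{12}(\lambda+\mu)R_{23}(\lambda)\,.
\end{equation}
The terms of third order in (\ref{YB}) give Reshetikhin's condition~\cite{KS}:
for some $X\in\A\otimes\A$,
\begin{equation}\label{Res}
 \Omega=X_{12}-X_{23}\,,\qquad\text{where}\quad
 \Omega=[h_{12}+h_{23},[h_{12},h_{23}]]\,.
\end{equation}
Kennedy \cite{Ke} and Batchelor and Yung \cite{BY} searched for regular
$sl_2$--invariant R--matrices. Bytsko \cite{By} gave an algorithm for finding
the $U_q(sl_2)$--invariant ones, and listed them for generic $q$ and
$s\leq\frac32$. Recently Hokkyo \cite{Ho2} showed that (\ref{Res}) yields an
infinite family of commuting local charges. Sanatani, Shiraishi and Ishii
\cite{SSI} then proved that every Hermitian $h$ satisfying (\ref{Res}) is the
Hamiltonian of a regular R--matrix. An isotropic chain that violates
(\ref{Res}) has no higher local charges~\cite{SS}. Without symmetry,
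the corresponding test for local charges (proved in \cite{Ho1} under mild
assumptions, after a conjecture of~\cite{GM}) is weaker than~(\ref{Res}).
It asks for $g,X,X'\in\A\otimes\A$ such that
\begin{equation}\label{three}
 \Omega+[h_{12},g_{23}]-[g_{12},h_{23}]=X_{12}+X'_{23}\,.
\end{equation}
This is a linear system for $g,X,X'$. We call its solvability the
{\em three--site condition}.

None of these results decides whether a chain has a Lax operator. A transfer
matrix need not be generated by local charges, and its auxiliary space need not
be~$V$. Historically the Lax operator often came first. Sutherland \cite{Su}
found (\ref{HT}) for the eight--vertex model and the XYZ chain before Baxter
\cite{Bx} found the commuting family, and Tarasov, Takhtajan and Faddeev
\cite{TTF} constructed the regular (``fundamental'') R--matrix for several
models whose L--operator was already known. One would like to know whether such
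a passage is always possible, or whether the classification of regular
R--matrices overlooks chains with a hidden Lax pair.

In this paper we prove that {\em a nondegenerate $h$ is Lax integrable if and
only if it satisfies the three--site condition} (Theorem~\ref{main}). The proof
rests on one L--operator, the matrix of commutators $[y_a,x_b]$, whose transfer
matrix commutes with that of every Lax operator. We deduce that {\em a
nondegenerate $U_q(sl_2)$--invariant chain of any spin, $q>0$, is Lax integrable
if and only if it has a regular invariant R--matrix} (Theorem~\ref{inv}). The
Heisenberg chain of spin $s\geq1$ is degenerate. We treat it separately and find
all its Lax operators up to passing to composition factors: they are multiples
of rotations (Theorem~\ref{heis}). Other degenerate interactions are not
covered. For $h$ without symmetry we do not decide whether (\ref{three}) also
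implies the existence of an R--matrix, possibly of non--difference form.

\section{Reduction to three sites}
\subsection{Transfer matrices with insertions}

The {\em components} of $L$ are the matrices $(id\otimes a)L\in\End W$,
$a\in\A^*$. Invariant subspaces, irreducibility and composition factors of $L$
are understood as those of its components. If $K$ and $L$ have different
auxiliary spaces, then $KL$ is an L--operator on their tensor product, and
$T_N(KL)=T_N(K)\,T_N(L)$.

For $I\in\End W\otimes\A^{\otimes k}$, $k=1,2$, let $T_N(L;I)$ be the sum of
the $N$ translates of $\tr_W(I_{1\dots k}L_{k+1}\cdots L_N)$. Thus
$[H_N,T_N(L)]=T_N(L;[h_{12},L_1L_2])$. For $k=1$ and $\epsilon^2=0$ we have
$T_N(L+\epsilon I)=T_N(L)+\epsilon\,T_N(L;I)$.

\begin{lem}\label{ins}
Let $L$ be a direct sum of irreducible invertible L--operators, and let
${\mathcal E}\subset\End W$ be the algebra generated by its components.
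\par\noindent i) For every $n$, the products of at least $n$ components
span~${\mathcal E}$.
\par\noindent ii) If $I\in{\mathcal E}\otimes\A$ and $T_N(L;I)=0$ for all large
$N$, then $I=[Y,L]$ with $Y\in{\mathcal E}$.
\par\noindent iii) If $I\in{\mathcal E}\otimes\A^{\otimes2}$ and $T_N(L;I)=0$
for all large $N$, then $I=M_1L_2-L_1M_2$ with $M\in{\mathcal E}\otimes\A$.
\end{lem}

For injective matrix product operators a statement of this kind is the main
result of~\cite{GMSV}. A proof of the version stated here is given in
Appendix~A.

The transfer matrix of $L$ is the sum of those of its composition factors, and
the factors of a bi--invertible $L$ are bi--invertible. Applying part $iii)$ to
their direct sum, we see that every composition factor of a Lax operator
satisfies Sutherland's equation
\begin{equation}\label{Suth}
 [h_{12},L_1L_2]=M_1L_2-L_1M_2\,,\quad\text{i.e.,}\quad
 L_1^{-1}h_{12}L_1-L_2h_{12}L_2^{-1}=L_1^{-1}M_1-M_2L_2^{-1}\,.
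\end{equation}
In particular, it is again a Lax operator. With
$A_j=([h_{j-1,j},L_j]+M_j)L_j^{-1}$, eq.~(\ref{Suth}) gives the Lax equation
$[H_N,L_j]=A_jL_j-L_jA_{j+1}$. Part $i)$ shows that, for irreducible $L$, an
operator on the sites $1,\dots,k$ commutes with $T_N(L)$ for all large $N$ if
and only if it commutes with $L_1\cdots L_k$.

\subsection{The canonical L--operator}

In the rest of Section~2 we assume that $h$ is nondegenerate. Let $F=\A/\C$,
with the basis $x_a$ and the matrix units $E_{ab}\in\End F$. Define an
L--operator with auxiliary space $F$ by
\begin{equation}\label{r}
 r=\sum_{a,b}E_{ab}\otimes[y_a,x_b]\,,\qquad \Theta_N=T_N(r)\,.
\end{equation}
The products $r_1\cdots r_k$ are the coefficients of the nested commutators of
$h$, which are familiar as the leading terms of local charges
\cite{GM,Sh,Ho1}. We use them closed into a ring.

For an invertible L--operator $L$, define $\Lambda_{ab},\alpha_b\in\End W$ and
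$\Lambda(L)\in\End(F\otimes W)$ by
\begin{equation}\label{Lam}
 L^{-1}x_bL=\sum_a\Lambda_{ab}\,x_a+\alpha_b\,,\qquad
 \Lambda(L)=\sum_{a,b}E_{ab}\otimes\Lambda_{ab}\,.
\end{equation}
This definition, and parts $i)$ and $ii)$ of the next lemma, do not
involve~$h$.

\begin{lem}\label{conj}
Let $K$ and $L$ be invertible L--operators with different auxiliary spaces.
\par\noindent i) $\Lambda(KL)=\Lambda(L)\Lambda(K)$, and
$\Lambda(\Gamma L\Gamma^{-1})=\Gamma\Lambda(L)\Gamma^{-1}$ for
$\Gamma\in GL(W)$.
\par\noindent ii) If $L$ is bi--invertible, then $\Lambda(L)$ is invertible.
\par\noindent iii) If $L$ satisfies (\ref{Suth}) and $\Lambda=\Lambda(L)$, then
there are $\beta_a\in\End W$ such that
\begin{equation}\label{beta}
 Ly_aL^{-1}=\sum_b\Lambda_{ab}\,y_b+\beta_a\,,
\end{equation}
and
\begin{equation}\label{RLL}
 \Lambda\,r\,L=L\,r\,\Lambda\,.
\end{equation}
\end{lem}

\proof Part $i)$ is immediate from (\ref{Lam}). For $ii)$, consider the map
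$x\otimes w\mapsto(L^{-1}xL)\,w$ of $\A\otimes W=V\otimes V^*\otimes W$ into
itself. It is the partial transpose of $L$, acting on $V^*\otimes W$, followed
by $L^{-1}$, acting on $V\otimes W$. So it is invertible. It fixes $1\otimes W$
and induces $\Lambda(L)$ on the quotient.

For $iii)$, take the part of the second equation in (\ref{Suth}) that is
traceless on both sites. The right hand side does not contribute, and we
get~(\ref{beta}). Substituting (\ref{Lam}) and (\ref{beta}) into the identity
$[Ly_aL^{-1},x_b]\,L=L\,[y_a,L^{-1}x_bL]$, we obtain the $(a,b)$ entry
of~(\ref{RLL}).
\qed

By (\ref{RLL}), $\Theta_N$ commutes with the transfer matrix of every Lax
operator. We now collect the properties of $r$ that come from nondegeneracy.
Let $r'$ denote a second copy of $r$, with auxiliary space~$F'$.

\begin{lem}\label{rprop}
Let $L$ be a bi--invertible L--operator.
\par\noindent i) $r$ is bi--invertible, and $\Lambda(r')=-{\mathbb P}$, where
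${\mathbb P}$ is the permutation on $F\otimes F'$.
\par\noindent ii) If $L$ is irreducible, then so is $rL$. In particular, $r$ is
irreducible.
\par\noindent iii) If $\Phi\,rL=rL\,\Psi$ with $\Phi,\Psi\in\End(F\otimes W)$,
then $\Psi\in1\otimes\End W$. If $L=r'$, then $\Psi$ is a scalar.
\end{lem}

\proof $i)$ Suppose that $\sum_b[y_a,x_b]v_b=0$ for all $a$, where $v_b\in V$.
The $y_a$ and $1$ span $\A$, so $y\sum_bx_bv_b=\sum_bx_b\,y\,v_b$ for every
$y\in\A$. Take $y=u\otimes\phi$ with $u\in V$, $\phi\in V^*$. As $u$ is
arbitrary, $\sum_b\phi(v_b)x_b$ is a scalar matrix. Hence $\phi(v_b)=0$ for all
$\phi$ and $b$, and $r$ is invertible. The partial transpose in $V$ has the
entries $-[y_a^t,x_b^t]$, so the same argument applies to it.

Let $\alpha_c\in\End F$ send $x_b$ to the class of $x_cx_b$. The Leibniz rule
$x_c[y_a,x_b]=[y_a,x_cx_b]-[y_a,x_c]x_b$ reads
$x_c\,r=r\,\bigl(\alpha_c-\sum_bE_{cb}\,x_b\bigr)$. Thus
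$\Lambda(r)_{bc}=-E_{cb}$, as claimed.

$ii)$, $iii)$ Let ${\mathcal B}(L)\subset\End W$ be the algebra generated by
the $\Lambda(L)_{ab}$. By Lemma~\ref{conj} and part $i)$,
\[
 \Lambda(rL)_{ab}=-\sum_cE_{bc}\otimes\Lambda(L)_{ac}
 =-(E_{ba}\otimes1)\,\Lambda(L)\,.
\]
Summing over $a=b$, we see that ${\mathcal B}(rL)$ contains $\Lambda(L)$, and
therefore its inverse. It follows that
\begin{equation}\label{BrL}
 {\mathcal B}(rL)=\End F\otimes{\mathcal B}(L)\,,\qquad
 {\mathcal B}(rr')=\End(F\otimes F')\,.
\end{equation}
An invariant subspace of $rL$ is invariant for $(rL)^{-1}x\,(rL)$, $x\in\A$,
and hence under ${\mathcal B}(rL)$. By (\ref{BrL}) it has the form
$F\otimes W'$, and then $W'$ is invariant for $L=r^{-1}(rL)$. This
proves~$ii)$. In $iii)$, $\Phi$ commutes with every $x\in\A$, so $\Psi$
commutes with $(rL)^{-1}x\,(rL)$ and hence with ${\mathcal B}(rL)$. Now use
(\ref{BrL}) again.
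\qed

An operator $G$ on a segment of at least two sites can be written uniquely as
$\sum_{a,b}x_a\otimes\sigma(G)_{ab}\otimes y_b$ modulo operators that act
trivially on the first or on the last site. We call
$\sigma(G)=\sum E_{ab}\otimes\sigma(G)_{ab}$ its {\em symbol}. The symbol of a
two--site operator $g$ is an arbitrary matrix $Y\in\End F$, and
\[
 \sigma(h)=1\,,\qquad \sigma([g_{12},h_{23}])=Y r\,,\qquad
 \sigma([h_{12},g_{23}])=r\,Y\,.
\]
So the three--site condition (\ref{three}) says that
\begin{equation}\label{three'}
 \sigma(\Omega)=[Y,r]\qquad\text{for some } Y\in\End F\,.
\end{equation}

\begin{prop}\label{HTheta}
We have $[H_N,\Theta_N]=\frac12\,T_N(r;\sigma(\Omega))$. Consequently $r$ is a
Lax operator of $h$ if and only if the three--site condition holds.
\end{prop}

\proof Put $a=h_{01}$, $b=h_{12}$, $c=h_{23}$. Expanding $[b,[b,[a,c]]]=0$ by
the Jacobi identity, we find
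\[
 2\,[b,[a,[b,c]]]=[a,[b,[b,c]]]+[[b,[a,b]],c]\,.
\]
For a three--site operator $G$ we have
$\sigma([h_{01},G_{123}])=r_1\,\sigma(G)_2$ and
$\sigma([G_{012},h_{23}])=\sigma(G)_1\,r_2$. Taking symbols on the sites
$0,\dots,3$ therefore gives
\[
 2\,[h_{12},r_1r_2]=r_1\,\sigma(\Omega')_2+\sigma(\Omega'')_1\,r_2\,,
\]
where $\Omega'=[h_{12},[h_{12},h_{23}]]$ and
$\Omega''=[h_{23},[h_{12},h_{23}]]$. Since $\Omega=\Omega'+\Omega''$, the
formula follows. The second statement follows from Lemma~\ref{ins}\,$ii)$,
Lemma~\ref{rprop} and~(\ref{three'}).
\qed

\begin{prop}\label{rcompl}
The set consisting of the single L--operator $r$ is complete.
\end{prop}

\proof Let $O=1\otimes O_0+\sum_bx_b\otimes O_b$ act on the sites $1,\dots,k$
and commute with $L_1\cdots L_k$, where $L$ is invertible. Put
$\T'=L_2\cdots L_k$. Then $L_1^{-1}OL_1=\T'O\,\T'^{-1}$, and the coefficient
of $x_a$ on the first site is
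\begin{equation}\label{legs}
 \sum_b\Lambda_{ab}\otimes O_b=\T'\,O_a\,\T'^{-1}\,.
\end{equation}
For $L=r$ the left hand side equals $-\sum_bE_{ba}\otimes O_b$. Taking the
trace of the square of both sides, we get $\tr O_a^2=m\tr O_a^2$. If $O$ is
Hermitian, so are the $O_a$, and they vanish because $m\geq3$. Thus $O$ acts
trivially on the first site. By induction on $k$ it is a scalar.
\qed

\subsection{Rigidity}

Let $L$ be an irreducible Lax operator. Denote by $\Lambda$ and $\Lambda'$ the
copies of $\Lambda(L)$ that act on $F\otimes W$ and $F'\otimes W$. Put $B=r'r$
and $D_L=\Lambda'\Lambda$. Using (\ref{RLL}) twice, we get
$D_L\,B\,L=L\,B\,D_L$. The next lemma shows that these relations determine $B$.
It plays the role that uniqueness of an intertwiner plays in Jimbo's
proof of the Yang--Baxter equation~\cite{Ji}.

\begin{lem}\label{rigid}
Let $h$ be Lax integrable, and let $C\in\End(F'\otimes F)\otimes\A$ satisfy
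$D_L\,C\,L=L\,C\,D_L$ for every irreducible Lax operator $L$. Then $C$ is a
scalar multiple of~$B$.
\end{lem}

\proof By subsection~2.1, the set ${\mathcal L}$ of all irreducible Lax
operators is complete. Together with $L=(L_{ij})$, $L_{ij}\in\A$, it contains
$\bar L=(L_{ij}^\dagger)$, because $\bar L$ is a partial transpose of
$L^\dagger$ and $T_N(\bar L)=T_N(L)^\dagger$. Fix $k$. The entries $\T_{ij}$ of
the matrices $\T=L_1\cdots L_k$, $L\in{\mathcal L}$, generate a $*$--algebra of
operators on $V^{\otimes k}$. By completeness the Hermitian elements of its
commutant are scalars. So this algebra acts irreducibly.

Let ${\mathcal S}_k$ be the space of all
$\Phi\in\End(F'\otimes F)\otimes\A^{\otimes k}$ such that
$D_L\,\Phi\,\T=\T\,\Phi\,D_L$ for every $L\in{\mathcal L}$. Regard $\Phi$ as a
map from $V^{\otimes k}$ to $U=\End(F'\otimes F)\otimes V^{\otimes k}$. Written
in entries with respect to $W$, the condition reads
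\[
 \Phi\,\T_{ij}={\mathbb U}_{ij}\,\Phi\,,\qquad
 {\mathbb U}_{ij}(\phi\otimes v)=
 \sum_{p,q}(D_L^{-1})_{ip}\,\phi\,(D_L)_{qj}\otimes\T_{pq}\,v\,.
\]
Thus ${\mathcal S}_k$ is the space of homomorphisms from the simple module
$V^{\otimes k}$ to the module $U$ over the free algebra with generators
labelled by $(L,i,j)$. By Schur's lemma,
\begin{equation}\label{bound}
 \dim{\mathcal S}_k\leq\dim U/\dim V^{\otimes k}=m^4\,.
\end{equation}
This bound does not depend on~$k$.

By the hypothesis, the $k$ operators
$\Phi_i=B_1\cdots B_{i-1}\,C_i\,B_{i+1}\cdots B_k$ belong to ${\mathcal S}_k$.
For $k>m^4$ there is a nontrivial relation $\sum_i t_i\Phi_i=0$. Let $i$ be the
least index with $t_i\neq0$. Multiply the relation by $(B_1\cdots B_i)^{-1}$
from the left and by $(B_{i+1}\cdots B_k)^{-1}$ from the right. Its first term
becomes $t_iB_i^{-1}C_i$, and all other terms act trivially on the site~$i$.
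Hence $C=B\,\Psi$ with $\Psi\in\End(F'\otimes F)$. In the same way the greatest
index gives $C=\Phi\,B$ with $\Phi\in\End(F'\otimes F)$. By
Lemma~\ref{rprop}\,$iii)$, $\Psi$ is a scalar.
\qed

\subsection{The criterion}

\begin{thm}\label{main}
For a Hermitian nondegenerate $h$ the following are equivalent:
\par\noindent a) $h$ is Lax integrable;
\par\noindent b) the L--operator (\ref{r}) is a Lax operator of $h$;
\par\noindent c) $h$ satisfies the three--site condition (\ref{three}).
\end{thm}

\proof Statements $b)$ and $c)$ are equivalent by Proposition~\ref{HTheta}, and
$b)$ implies $a)$ by Proposition~\ref{rcompl}. Assume~$a)$. We work over
$\C[\epsilon]/(\epsilon^2)$, where Lemma~\ref{conj}\,$i)$ remains valid. Let
$\dot r=\frac12\sigma(\Omega)$, regarded as an element of $\End F'\otimes\A$,
and let $K=r'+\epsilon\,\dot r$. By Proposition~\ref{HTheta},
\begin{equation}\label{TK}
 T_N(K)=\Theta_N+\epsilon\,[H_N,\Theta_N]\,.
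\end{equation}
We will show that $T_N(K)$ commutes with~$\Theta_N$.

Let $L$ be an irreducible Lax operator, and keep the notation of
subsection~2.3. Both $H_N$ and $\Theta_N$ commute with $T_N(L)$, and so does
their commutator. Since $r'L=\Lambda'^{-1}Lr'\Lambda'$, this means that
\[
 T_N\bigl(r'L;\ \dot rL-\Lambda'^{-1}L\,\dot r\,\Lambda'\bigr)=0\,.
\]
The L--operator $r'L$ is irreducible by Lemma~\ref{rprop}. By
Lemma~\ref{ins}\,$ii)$ the insertion equals $[r'L,Z]$ for some
$Z\in\End(F'\otimes W)$. With $\Gamma=\Lambda'(1+\epsilon Z)$ this can be
written as
\begin{equation}\label{GKL}
 \Gamma\,K\,L=L\,K\,\Gamma\,.
\end{equation}

Put $\Sigma=\Lambda(K)$. This operator acts on $F\otimes F'$, does not depend
on $L$, and equals $-{\mathbb P}$ at $\epsilon=0$. In particular it is
invertible. Applying Lemma~\ref{conj}\,$i)$ to $LK=\Gamma\,KL\,\Gamma^{-1}$, we
obtain
\begin{equation}\label{SLG}
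 \Sigma\,\Lambda\,\Gamma=\Gamma\,\Lambda\,\Sigma\,.
\end{equation}
On the other hand, (\ref{RLL}) and (\ref{GKL}) give
\[
 (\Gamma\Lambda)\,(Kr)\,L=L\,(Kr)\,(\Gamma\Lambda)\,,\qquad
 (\Lambda\Gamma)\,(rK)\,L=L\,(rK)\,(\Lambda\Gamma)\,.
\]
Conjugate the second relation by $\Sigma$ and use (\ref{SLG}). We find that
$\Sigma\,rK\,\Sigma^{-1}$ satisfies the same relation as $Kr$. At $\epsilon=0$
both operators are equal to $B$, and $\Gamma\Lambda$ is equal to $D_L$. Hence
\[
 \Sigma\,rK\,\Sigma^{-1}-Kr=\epsilon\,C\,,\qquad D_L\,C\,L=L\,C\,D_L\,,
\]
where $C$ does not depend on $L$. Lemma~\ref{rigid} yields $C=cB$, that is,
$\Sigma\,rK\,\Sigma^{-1}=(1+\epsilon c)\,Kr$. Comparing the determinants, we
get $c=0$.

So $rK$ and $Kr$ are conjugate in the auxiliary space, and
$\Theta_NT_N(K)=T_N(K)\,\Theta_N$. By (\ref{TK}),
\[
 [\Theta_N,[\Theta_N,H_N]]=0\,.
\]
The entries $[y_a,x_b]$ of $r$ are anti--Hermitian, so
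$\Theta_N^\dagger=(-1)^N\Theta_N$. Therefore ${\rm ad}\,\Theta_N$ is
diagonalizable, and $[\Theta_N,H_N]=0$. This is~$b)$.
\qed

\rem Theorem~\ref{main} also produces a Lax pair from a single conservation
law. Theorems~1 and~2 of \cite{Ho1} show that a conserved quantity of range
$k$, $3\leq k\leq N/2$, forces (\ref{three}), after averaging over
translations. Their two hypotheses are that no nonzero traceless one--site
operator commutes with $h^0$, and that $Y_jr=rY_{j+1}$ for all $j$ forces the
$Y_j\in\End F$ to be equal scalars. For nondegenerate $h$ the first is clear
and the second is Lemma~\ref{rprop}\,$iii)$ with $L=1$. So a nondegenerate
chain with one higher local charge has the Lax operator~(\ref{r}).

\subsection{Unitary Lax operators}

If the three--site condition fails, Theorem~\ref{main} provides a nonscalar
local observable that commutes with the transfer matrices of all Lax operators.
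For unitary L--operators, which are the gates of sequential quantum circuits,
we can say which observable it is.

\begin{prop}\label{unit}
Let $h$ be Hermitian and nondegenerate, and suppose that (\ref{three}) has no
solution. Then every unitary Lax operator satisfies $[h^0_{12},L_1L_2]=0$. In
particular, $T_N(L)$ commutes with each term $h^0_{j,j+1}$ separately.
\end{prop}

\proof A unitary $L$ is an orthogonal sum of irreducible ones, so let $L$ be
irreducible. Let ${\mathcal N}$ be the set of operators on finitely many sites
that commute with $T_N(L)$ for all large $N$. It is stable under translations
and under $O\mapsto[H,O]$, and it contains a nonscalar element by
Theorem~\ref{main}.

Write $O\in{\mathcal N}$ as in the proof of Proposition~\ref{rcompl}, and put
$O'=\sum_bx_b\otimes O_b$. By (\ref{Lam}) and (\ref{legs}),
\[
 L_1^{-1}O'L_1=\T'\,O'\,\T'^{-1}+\sum_b\alpha_b\otimes O_b\,.
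\]
The two terms on the right are orthogonal in the Hilbert--Schmidt product,
since the first is traceless on the site $1$ and the second is trivial there.
By unitarity the first term has the same norm as the left hand side. Hence
$\sum_b\alpha_b\otimes O_b=0$.

Let $F_0\subset F$ be spanned by the vectors $\sum_b\phi(O_b)\,x_b$, where
$O\in{\mathcal N}$ and $\phi$ is a linear functional. It is not zero. If
$[H,O]$ is expanded with respect to its first site $0$, the coefficient of
$x_a$ is $\sum_b[y_a,x_b]\otimes O_b$. So $F_0$ is invariant for $r$, and
$F_0=F$ by Lemma~\ref{rprop}. Consequently $\alpha_b=0$ for all $b$. The same
argument at the last site of $O$, with (\ref{beta}) in place of (\ref{Lam}),
gives $\beta_a=0$. Thus
$L_1^{-1}h^0_{12}L_1=\sum\Lambda_{ab}\,x_a\otimes y_b=L_2h^0_{12}L_2^{-1}$.
\qed

\section{Analysis of invariant Hamiltonians}
\subsection{Lax operators and regular R--matrices}

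We consider two kinds of symmetry.
\par\smallskip\noindent
(I) A compact group acts unitarily on $V$, and $V\otimes V$ is multiplicity
free. This includes the isotropic chains of all spins.
\par\smallskip\noindent
(II) $V=V_s$ is the spin $s$ representation of $U_q(sl_2)$ with $q>0$,
$q\neq1$, and $\Delta(S^\pm)=S^\pm\otimes q^{-S^z}+q^{S^z}\otimes S^\pm$. The
Hermitian invariant interactions are the real linear combinations of the
projectors~$P^j$.

\begin{lem}\label{sym}
Let $h$ be invariant and nondegenerate. In both cases (I) and (II):
\par\noindent i) If (\ref{three}) has a solution, it has one with
invariant~$g$.
\par\noindent ii) An invariant operator of the form $X_{12}+X'_{23}$ can be
written in this form with invariant $X$ and $X'$. If $X_{12}-X_{23}$ is
invariant, then so is~$X$.
\par\noindent iii) There is an automorphism of $\A^{\otimes3}$ that exchanges
$f_{12}$ and $f_{23}$ for every invariant $f\in\A\otimes\A$.
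\end{lem}

In case (I), parts $i)$ and $ii)$ follow by averaging over the group; note that
$f_{12}=f_{23}$ only for scalar $f$. For $iii)$ take the exchange of the sites
$1$ and $3$. It has the required property because the algebra of invariant
two--site operators is commutative and contains ${\mathbb P}$. Case (II) is
proved in Appendix~B.

\begin{thm}\label{inv}
Let $h$ be Hermitian, nondegenerate, and invariant in the sense of (I) or (II).
Then $h$ is Lax integrable if and only if it is the Hamiltonian of a regular
invariant R--matrix.
\end{thm}

No symmetry is assumed here for the Lax operators.
\medskip

\proof A regular R--matrix gives (\ref{Res}), which is (\ref{three}) with
$g=0$. So $h$ is Lax integrable by Theorem~\ref{main}.

Conversely, let $h$ be Lax integrable. By Theorem~\ref{main} and
Lemma~\ref{sym}, eq.~(\ref{three}) holds with invariant $g,X,X'$. The
automorphism of Lemma~\ref{sym}\,$iii)$ changes the sign of $\Omega$ and fixes
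$[h_{12},g_{23}]-[g_{12},h_{23}]$. Subtracting from (\ref{three}) its image, we
get
\[
 2\,\Omega=(X-X')_{12}-(X-X')_{23}\,,
\]
which is Reshetikhin's condition. By the theorem of \cite{SSI} quoted in
Section~1, there is a regular R--matrix $R(\lambda)=\sum_nR^{(n)}\lambda^n$
with $R^{(1)}=h$. For $n\geq2$, the coefficient of $\lambda\mu^{n-1}$ in
(\ref{YB}) expresses $n\,(R^{(n)}_{12}-R^{(n)}_{23})$ as a polynomial in the
$R^{(k)}_{12}$ and $R^{(k)}_{23}$ with $k<n$. By induction and
Lemma~\ref{sym}\,$ii)$, all $R^{(n)}$ are invariant.
\qed

\rem For $V=V_s$ the R--matrix of Theorem~\ref{inv} has the form
$\sum_j\rho_j(\lambda)P^j$, and after division by $\rho_{2s}(\lambda)$ it
belongs to the class studied in \cite{Ke,By}. Thus the algorithm of \cite{By}
finds every nondegenerate Hermitian invariant chain that is Lax integrable. For
example, for $s=1$ and $q=1$ the Hamiltonians of regular invariant R--matrices
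are, up to a factor and a constant, $P^1$, $P^1+3P^0$ and $P^0$~\cite{Ke}. The
interaction $P^2=1-P^1-P^0$ is not among them. Hence the AKLT chain is not Lax
integrable.

\subsection{The Heisenberg chain of higher spin}

Let $S^1,S^2,S^3$ be the spin operators on $V_s$, and let $\pi$ be the
corresponding representation of $SL_2(\C)$. We first describe the L--operators
that commute with a single isotropic interaction.

\begin{lem}\label{rot}
Let $f=c_0+\sum_\ell c_\ell\,g_\ell$ be as in (\ref{mult}), with
$c_1^2,\dots,c_{2s}^2$ nonzero and distinct. If $L$ is invertible and
$[f_{12},L_1L_2]=0$, then $L_1L_2$ commutes with every isotropic operator.
\end{lem}

\proof Let $c$ be the diagonal matrix whose entry $c_a$ equals $c_\ell$ for
$x_a\in V_\ell$. The hypothesis says that
$\sum_bc_b\,L^{-1}x_bL\otimes x_b=\sum_ac_a\,x_a\otimes Lx_aL^{-1}$. Therefore
\[
 L^{-1}x_bL=\sum_a\Xi_{ab}\,x_a\,,\qquad
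 Lx_aL^{-1}=\sum_bc_a^{-1}\,\Xi_{ab}\,c_b\,x_b
\]
for some $\Xi_{ab}\in\End W$. In particular both conjugations preserve the
trace over $V$. Applying this to the products $x_ax_b$, we get $\Xi^t\,\Xi=1$
and $\Xi\,c^2\,\Xi^t=c^2$, where $(\Xi^t)_{ab}=\Xi_{ba}$. So $\Xi$ commutes
with $c^2$, and $\Xi_{ab}=0$ unless $x_a$ and $x_b$ lie in the same $V_\ell$.
Then $L_1^{-1}g_\ell L_1=L_2\,g_\ell L_2^{-1}$ for every~$\ell$.
\qed

\rem\label{onsite} Suppose that an irreducible invertible $L$ has the property
in the conclusion of Lemma~\ref{rot}. Then $L_1L_2$ commutes with ${\mathbb P}$,
so the components of $L$ commute and $\dim W=1$. Thus $L\in GL(V)$, and
$L\otimes L$ commutes with $\sum_aS^a\otimes S^a$. Conjugation by $L$ then
preserves the span of the $S^a$. As all automorphisms of $sl_2$ are inner,
$L=\lambda\,\pi(\gamma)$ with $\lambda\in\C^*$ and $\gamma\in SL_2(\C)$. By
Proposition~\ref{unit} and Remark~\ref{iso}, every unitary Lax operator of the
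AKLT chain is a direct sum of such operators.
\medskip

For the Heisenberg chain the same is true of the composition factors, without
any assumption of unitarity or completeness.

\begin{thm}\label{heis}
Let $h=\sum_aS^a\otimes S^a$ and $s\geq1$. For every Lax operator $L$ of $h$
there are $\lambda_i\in\C^*$ and $\gamma_i\in SL_2(\C)$, $i=1,\dots,\dim W$,
such that
\[
 T_N(L)=\sum_i\lambda_i^N\,\pi(\gamma_i)^{\otimes N}\qquad\text{for all } N\,.
\]
\end{thm}

\proof We may assume that $L$ is irreducible and satisfies (\ref{Suth}).
Repeated indices $a,\dots,f\in\{1,2,3\}$ are summed. The part of (\ref{Suth})
that is traceless on both sites gives
\begin{equation}\label{SS}
 L^{-1}S^bL=\Lambda_{ab}S^a+\alpha_b\,,\qquad
 LS^aL^{-1}=\Lambda_{ab}S^b+\beta_a\,,
\end{equation}
with coefficients in $\End W$. The $3\times3$ matrix $\Lambda$ is the
restriction of $\Lambda(L)$ to an invariant subspace. So it is invertible by
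Lemma~\ref{conj}\,$ii)$. We regard it as an L--operator for a chain with the
site space $\C^3=V_1$.

On $\C^3\otimes\C^3$ the projector $P^2$ selects the symmetric traceless
tensors. Since $s\geq1$, the matrix $t_{ac}S^aS^c$ lies in the span of
$1,S^1,S^2,S^3$ if and only if $P^2t=0$. By (\ref{SS}), both conjugations send
this span into its tensor product with $\End W$. Apply them to $t_{ac}S^aS^c$
with $P^2t=0$. The first gives $P^2\Lambda_1\Lambda_2(1-P^2)=0$, and the second
gives $(1-P^2)\Lambda_1\Lambda_2P^2=0$. Hence $[P^2,\Lambda_1\Lambda_2]=0$. By
Remark~\ref{iso} and Lemma~\ref{rot}, $\Lambda_1\Lambda_2$ commutes with
${\mathbb P}$. In other words, the $\Lambda_{ab}$ commute with each other.

Now substitute the first formula of (\ref{SS}) into the relations
$[S^b,S^d]=i\varepsilon_{bdf}S^f$ and $S^bS^b=s(s+1)$, and in the latter take
the trace over $V$. We obtain
\begin{gather}
\label{e1}
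 [\alpha_b,\alpha_d]=i\varepsilon_{bdf}\,\alpha_f\,,\\
\label{e2}
 i\varepsilon_{ace}\Lambda_{ab}\Lambda_{cd}+[\Lambda_{eb},\alpha_d]
 +[\alpha_b,\Lambda_{ed}]=i\varepsilon_{bdf}\Lambda_{ef}\,,\\
\label{e3}
 \alpha_b\alpha_b=s(s+1)\,\bigl(1-\tfrac13\Lambda_{ab}\Lambda_{ab}\bigr)\,.
\end{gather}
Let $p$ be the projector onto a joint generalized eigenspace of the
$\Lambda_{ab}$, and let $u=(u_{ab})$ be the invertible matrix of their
eigenvalues on it. Multiply (\ref{e2}) by $p$ and take the trace. The
commutators drop out, because $p$ commutes with the $\Lambda_{ab}$. What
remains says that $u$ preserves the vector product. So $u\in SO_3(\C)$ and
$u_{ab}u_{ab}=3$. By (\ref{e3}), $\alpha_b\alpha_b$ is nilpotent. By (\ref{e1})
it is the Casimir operator of a finite--dimensional representation of $sl_2$.
This representation must be trivial, and $\alpha_b=0$. The second formula of
(\ref{SS}) gives $\beta_a=0$ in the same way.

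It follows that $[h_{12},L_1L_2]=0$. Every isotropic operator is a polynomial
in $h$, so Remark~\ref{onsite} applies to~$L$.
\qed

\subsection*{Appendix A}

{\em Proof} of Lemma~\ref{ins}. The algebra ${\mathcal E}$ is semisimple, so
the form $\tr_W(ee')$ on it is nondegenerate. Let ${\mathcal F}$ be the tensor
algebra of $\A^*$, and let $\rho:{\mathcal F}\to{\mathcal E}$ be the surjective
homomorphism with $\rho(a)=(id\otimes a)L$. A word of length $N$ in
${\mathcal F}$ is a linear functional on $\A^{\otimes N}$.

$i)$ The image of the words of positive length is an ideal of ${\mathcal E}$
that annihilates no irreducible summand of $W$. So it coincides with
${\mathcal E}$, and so does its $n$--th power.

$ii)$ Define $\partial:{\mathcal F}\to{\mathcal E}$ by
$\partial a=(id\otimes a)I$ and
$\partial(uw)=\partial u\,\rho(w)+\rho(u)\,\partial w$. The hypothesis says
that $\tr\partial w=0$ for all long words $w$. If $u\in\ker\rho$, then
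$\tr(\partial u\,\rho(w))=\tr\partial(uw)=0$ for all long $w$, and
$\partial u=0$ by~$i)$. Thus $\partial$ induces a derivation of the semisimple
algebra ${\mathcal E}$. Such a derivation is inner.

$iii)$ Put $I(a,b)=(id\otimes a\otimes b)I$ and
\[
 \partial(a_1\cdots a_n)=\sum_{i=1}^{n-1}
 \rho(a_1\cdots a_{i-1})\,I(a_i,a_{i+1})\,\rho(a_{i+2}\cdots a_n)\,.
\]
Let $a,b$ be letters, $u$ any word, possibly empty, and $w$ a long word. The
value of $T_N(L;I)$ on $aubw$ is zero. It is the sum of
$\tr(\partial(aub)\,\rho(w))$ and of terms that depend on $u$ only through
$\rho(u)$. By linearity and $i)$, $\partial(aub)=0$ for all $u\in\ker\rho$.
Choose $e\in{\mathcal F}$ without constant term such that $\rho(e)=1$. Taking
$u=e-1$, we get $I(a,b)=\partial(aeb)$. Each term of $\partial(aeb)$ either
ends with $\rho(b)$ or begins with $\rho(a)$. Hence $I=M'_1L_2+L_1M''_2$ with
$M',M''\in{\mathcal E}\otimes\A$. Then $T_N(L;M'+M'')=0$, and $M'+M''=[Y,L]$
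by~$ii)$. It remains to put $M=M'+LY$.
\qed

\subsection*{Appendix B}

{\em Proof} of Lemma~\ref{sym} in case (II). An operator on $V^{\otimes k}$ is
invariant if and only if it commutes with $L^\pm_1\cdots L^\pm_k$, where
\[
 L^\pm=\begin{pmatrix}q^{S^z}&S^\pm\\0&q^{-S^z}\end{pmatrix}.
\]
These L--operators are bi--invertible and satisfy (\ref{Suth}) with $M=0$.
Their invertibility shows that $f$, $f\otimes1$ and $1\otimes f$ are either all
invariant or all not. We also use the normalized quantum trace $\tau$ over the
last site. It takes invariant operators to invariant ones (see~\cite{Ka}), and
$\tau(f\otimes1)=f$. Applying $\tau$ and Schur's lemma, we see that
\begin{equation}\label{one}
 \varphi\otimes1+1\otimes\psi\ \text{ is invariant only if $\varphi$ and
 $\psi$ are scalars.}
\end{equation}

$ii)$ Let $X_{12}+X'_{23}$ be invariant, and put $x=\tau(X')$. Applying $\tau$,
we find that $X+1\otimes x$ is invariant. Then $X'-x\otimes1$ is invariant as
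well, and these two operators can replace $X$ and $X'$. If $X'=-X$, their sum
is $1\otimes x-x\otimes1$. By (\ref{one}), $x$ is a scalar, and $X$ is
invariant.

$iii)$ Combine the reflection of the chain with the spin flip
$|k\rangle\mapsto|{-k}\rangle$ on every site. On two sites this exchanges
$\Delta(S^+)$ and $\Delta(S^-)$ and changes the sign of $\Delta(S^z)$. So it
permutes the irreducible submodules of $V_s\otimes V_s$. Their dimensions are
distinct, hence every $P^j$ is fixed. On three sites we get the required
automorphism.

$i)$ Let $L=L^\pm$ and $\Lambda=\Lambda(L)$. For invariant operators $f$ on two
sites and $G$ on three sites we have $L_1^{-1}fL_1=L_2fL_2^{-1}$ and
$(L_1^{-1}GL_1)L_2=L_2(L_3GL_3^{-1})$. Taking symbols with the help of
(\ref{Lam}) and (\ref{beta}), we get
\begin{equation}\label{cov}
 \Lambda\,\sigma(f)=\sigma(f)\,\Lambda\,,\qquad
 \Lambda\,\sigma(G)\,L=L\,\sigma(G)\,\Lambda\,.
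\end{equation}
Let $\sigma(\Omega)=[Y,r]$ as in (\ref{three'}). By (\ref{RLL}), the second
relation in (\ref{cov}) for $G=\Omega$ says that $Z=\Lambda^{-1}Y\Lambda-Y$
commutes with $rL$. By Lemma~\ref{rprop}\,$iii)$, $Z$ acts on $W=\C^2$ only,
and so it commutes with $L$. For $q\neq1$ the components of $L$ span all upper
triangular matrices. Hence $Z$ is a scalar. It is traceless, so $Z=0$, and $Y$
commutes with $\Lambda(L^\pm)$.

The entries of $\Lambda(L^\pm)$ with respect to $W$ are the generators of the
(right) adjoint action of $U_q(sl_2)$ on $F=\A/\C$. This module is the sum of
$2s$ inequivalent simple modules, of spins $1,\dots,2s$, so its commutant has
dimension $2s$. By (\ref{cov}), $\sigma$ maps the $(2s+1)$--dimensional space
of invariant two--site operators into this commutant. By (\ref{one}) its kernel
consists of the scalars. So the map is onto, and $Y=\sigma(g)$ for an
invariant~$g$.
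\qed

\small
\begin{thebibliography}{99}

\bibitem{MT} J.M.~Maillet and V.~Terras: {\em Nucl.\ Phys.} {\bf B575} (2000)
627

\bibitem{AKLT} I.~Affleck, T.~Kennedy, E.H.~Lieb, and H.~Tasaki:
{\em Phys.\ Rev.\ Lett.} {\bf 59} (1987) 799

\bibitem{KS} P.P.~Kulish and E.K.~Sklyanin: {\em Lect.\ Notes Phys.} {\bf 151}
(1982) 61

\bibitem{Ke} T.~Kennedy: {\em J.~Phys.} {\bf A25} (1992) 2809

\bibitem{BY} M.T.~Batchelor and C.M.~Yung: {\em Integrable $su(2)$--invariant
spin chains and the Haldane conjecture}, cond-mat/9406072

\bibitem{By} A.G.~Bytsko: {\em On higher spin $U_q(sl_2)$--invariant
R--matrices}, math/0412482

\bibitem{Ho2} A.~Hokkyo: {\em Integrability from a single conservation law in
quantum spin chains}, arXiv:2508.20713

\bibitem{SSI} M.~Sanatani, N.~Shiraishi, and F.~Ishii: {\em A simple necessary
and sufficient condition for Yang--Baxter integrability}, arXiv:2607.29660

\bibitem{SS} N.~Shiraishi and M.~Sanatani (Yamaguchi): {\em Dichotomy theorem
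separating complete integrability and non--integrability of isotropic spin
chains}, arXiv:2504.14315

\bibitem{Ho1} A.~Hokkyo: {\em Rigorous test for quantum integrability and
nonintegrability}, arXiv:2501.18400

\bibitem{GM} M.P.~Grabowski and P.~Mathieu: {\em J.~Phys.} {\bf A28} (1995)
4777 [hep-th/9412039]

\bibitem{Su} B.~Sutherland: {\em J.~Math.\ Phys.} {\bf 11} (1970) 3183

\bibitem{Bx} R.J.~Baxter: {\em Annals Phys.} {\bf 70} (1972) 193

\bibitem{TTF} V.O.~Tarasov, L.A.~Takhtajan, and L.D.~Faddeev:
{\em Theor.\ Math.\ Phys.} {\bf 57} (1983) 1059

\bibitem{GMSV} J.~Garre Rubio, A.~Moln\'ar, N.~Schuch, and F.~Verstraete:
{\em The local characterization of global tensor network eigenstates},
arXiv:2603.28349

\bibitem{Sh} N.~Shiraishi: {\em Europhys.\ Lett.} {\bf 128} (2019) 17002

\bibitem{Ji} M.~Jimbo: {\em Commun.\ Math.\ Phys.} {\bf 102} (1986) 537

\bibitem{Ka} C.~Kassel: {\em Quantum groups} (Springer, 1995)

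\end{thebibliography}
\end{document}
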